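\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\,\mathrm{sech}}

\begin{document}

\title{Geometries of linearly stable thick branes in $f(R,T)$ gravity:\\ compactlike, asymmetric and split configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which warped geometries can be stable thick branes of five-dimensional $f(R,T)$ gravity with a kinklike source field. Stability here means that there are no ghosts, that there are no tachyons in the tensor, vector or scalar sector, and that the graviton is the only localized massless mode. We prescribe an asymptotically anti-de Sitter warp function $A$ and a positive auxiliary field $\varphi=f_R$, and prove that they belong to a stable brane of some theory if and only if $3\varphi A''+\varphi''-A'\varphi'<0$. The theory is obtained by quadratures and is quadratic in $R$. Hybrid, asymmetric and double-peaked warp factors are all covered. We also analyze the first-order formalism for a general superpotential. Its symmetric branes, including the compactlike ones, are shown to be stable in all sectors for explicit theories and ranges of initial data. Its asymmetric configurations with $f_T\neq0$ solve no theory with a single-valued $f(R,T)$. Finally, the graviton zero-mode of a ghost-free brane has exactly one peak, so the internal structure previously found in this mode requires a ghost.
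\end{abstract}

\maketitle

\section{Introduction}

Gravity can be confined to four dimensions even when a fifth dimension is infinite, as Randall and Sundrum showed for a thin brane in anti-de Sitter space \cite{RS}. Replacing the thin source by a scalar kink gives a smooth geometry, the thick brane \cite{DFGK,CEHS}. Such a solution is acceptable only if its fluctuations contain neither ghosts nor tachyons, and if it does not trap a massless scalar, which would mediate an additional long-range force.

Thick branes have been widely studied in modified gravity. One example is $f(R,T)$ gravity \cite{Harko,BLM}, whose action depends on the Ricci scalar and on the trace of the stress-energy tensor. Its scalar-tensor representation \cite{Rosa} uses the auxiliary fields $\varphi=f_R$ and $\psi=f_T$, and was applied to branes in Refs.~\cite{RMBL,cuscuton,RLB,multikink}. The work closest to ours is that of Rosa, Lob\~ao and Bazeia \cite{RLB}. They used a first-order formalism to build four models, two of them compactlike and one asymmetric, and obtained $\varphi$ numerically. Assuming that $f$ is separable, they showed that tensor perturbations are stable, and they found initial data for which the graviton zero-mode has two peaks. The function $f$ was not constructed, and scalar perturbations were not considered.

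Other works supply part of the stability analysis. Tensor modes are stable in any $f(R,\phi,X)$ theory with $f_R>0$ \cite{Cui}. All sectors have been treated for $f=R+F(T)$ \cite{Gu} and for K-field branes \cite{Kbrane}, where only one scalar propagates. When $f$ is nonlinear in $R$ there are two coupled scalars. Systems of this kind have been examined for canonical fields \cite{Aybat} and for $f(R)$ gravity \cite{Chen}; in the latter case the stability of one solution was verified numerically. Recent studies of $f(R)$ and $f(R,T)$ branes \cite{Pan,E} concern the tensor spectrum. We are not aware of a published proof of stability in all sectors for a brane whose $f$ is nonlinear in both variables.

Here we ask which geometries are stable branes of some $f(R,T)$ theory. The answer is a single inequality between the warp function and $\varphi$, and whenever it holds we construct the theory. We also return to the models of Ref.~\cite{RLB}. The three symmetric ones can be made stable in all sectors without changing any background field. The asymmetric one does not come from a function $f(R,T)$, although its geometry does once the source is changed. The solutions with a split zero-mode contain a ghost.

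The work is arranged as follows. Section~\ref{sec:form} presents the field equations and shows how to recover $f$ from a background. In Sec.~\ref{sec:models} we build two families of branes, one from the first-order formalism and one with prescribed geometry, and give an example. In Sec.~\ref{sec:pert} we study the perturbations, prove the stability of both families and obtain the classification. Section~\ref{sec:conc} contains our conclusions.

\section{Formalism}\label{sec:form}

We adopt the conventions of Ref.~\cite{RLB}, with $\kappa^2=2$. The line element is
\be
ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2 ,
\ee
where $\eta_{\mu\nu}$ has signature $(+---)$. Then $R=8A''+20A'^2$, with a prime standing for $d/dy$. The action is
\be\label{action}
S=\int d^5x\sqrt{|g|}\,\Big[-\frac14f(R,T)+X-V(\phi)\Big],\qquad X=\frac12\nabla_a\phi\nabla^a\phi,\qquad T=-3X+5V .
\ee
Its overall sign is chosen so that $f=R$ gives positive kinetic energies. We define
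\be
\varphi=f_R,\qquad \psi=f_T,\qquad Z=1+\frac34\psi,\qquad P=X-V+\frac14(\varphi R-f).
\ee
The field equations are then
\begin{align}
\varphi G_{ab}-(\nabla_a\nabla_b-g_{ab}\Box)\varphi&=2Z\nabla_a\phi\nabla_b\phi-2g_{ab}P,\label{field}\\
\nabla_a(Z\nabla^a\phi)&=-\Big(1+\frac54\psi\Big)V_\phi .
\end{align}
They hold for any $f$. Where $f_{RR}f_{TT}\neq f_{RT}^2$, they are the equations of the scalar-tensor representation with potential $U(\varphi,\psi)=\varphi R+\psi T-f$. We shall also need the differential
\be\label{dP}
dP=\frac R4\,d\varphi+Z\,dX-\Big(1+\frac54\psi\Big)dV .
\ee

For fields that depend only on $y$ we have $T=3\phi'^2/2+5V$, and the equations become
\begin{align}
Z\phi'^2&=D\equiv\frac12\big(A'\varphi'-\varphi''-3\varphi A''\big),\label{B1}\\
(Z\phi')'+4A'Z\phi'&=\frac13(5Z-2)V_\phi,\label{B2}\\
P&=3\varphi A'^2+2A'\varphi'-D.\label{B3}
\end{align}

We call a smooth warp function \emph{regular} if $A'\to\mp k_\pm$ as $y\to\pm\infty$, with $k_\pm>0$, and if $A''$ and $A'''$ decay exponentially. We call the pair $(A,\varphi)$ regular if, in addition, $\varphi$ is smooth, $\inf\varphi>0$, and the first three derivatives of $\varphi$ decay exponentially. A \emph{brane} is a solution with a regular pair and a kinklike source, $\phi'>0$. No reflection symmetry is assumed. The functions $f$ and $V$ must be defined in a neighborhood of the values taken by the solution at finite $y$.

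The following observation will be used to verify regularity. Let $A$ be regular and suppose that
\be\label{tail}
(e^{-A}\chi')'=e^{-A}(a_1\chi+a_2),
\ee
where $a_1$ and $a_2$ decay exponentially. For $y\geq y_1$, with $y_1$ large,
\[
|\chi'(y)|\leq Ce^{-k_+y/2}+\int_{y_1}^y e^{-k_+(y-s)/2}\,|a_1\chi+a_2|\,ds .
\]
One more integration and Gronwall's inequality show that $\chi$ is bounded. The same estimate then shows that $\chi'$ decays exponentially. The limit $y\to-\infty$ is analogous.

Let us now recover $f$ from a solution of Eqs.~\eqref{B1} and \eqref{B2}. Equation~\eqref{B3} fixes its value on the solution,
\be\label{fbar}
\bar f=8\varphi(A''+A'^2)-8A'\varphi'+4D-2\phi'^2-4V .
\ee
By Eq.~\eqref{B1}, the derivative of the right-hand side of Eq.~\eqref{B3} is $R\varphi'/4-D'-4A'D$. By Eq.~\eqref{B2}, $(X-V)'-\psi T'/4=-D'-4A'D$. Comparing with the definition of $P$ gives
\be\label{fprime}
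\bar f'=\varphi R'+\psi T' .
\ee
Thus Eq.~\eqref{B3} only fixes an additive constant in $f$.

Suppose that the background values of $R$, $\varphi$ and $\psi$ are smooth functions $\bar R(T)$, $\bar\varphi(T)$ and $\bar\psi(T)$ of the background value of $T$. By Eq.~\eqref{fprime}, so is $\bar f$. For any smooth $\mu(T)>0$ we may then define
\be\label{f}
f(R,T)=\bar f(T)+\bar\varphi(T)\big[R-\bar R(T)\big]-\frac{\big[R-\bar R(T)\big]^2}{2\mu(T)} .
\ee
On the background $f=\bar f$ and $f_R=\varphi$, and Eq.~\eqref{fprime} gives $f_T=\psi$. The background therefore solves the theory \eqref{f} for every $\mu$, and we may use $\mu$ to control the fluctuations. The use of terms that leave a background untouched for this purpose is familiar from cosmology \cite{EFT}.

\section{Specific Models}\label{sec:models}

\subsection{First family}\label{sec:first}

The models of Ref.~\cite{RLB} are defined by
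\be\label{FO}
\phi'=W_\phi,\qquad A'=-\frac23W,\qquad V=\frac12W_\phi^2-\frac43W^2 .
\ee
We allow any smooth $W$ for which the kink joins two consecutive simple zeros of $W_\phi$, with $W_\phi>0$ between them. We require $W$ to change sign along the kink, and place its zero at $y=0$. Then $A$ is regular and $A''<0$.

Equation~\eqref{B2} reduces to $9\psi'=-2(8W-3W_{\phi\phi})\psi$ \cite{RLB}. Since $W_{\phi\phi}=(\ln W_\phi)'$, its solution for every $W$ is
\be\label{psi}
\psi=\mathrm{const}\times e^{8A/3}\,W_\phi^{2/3}.
\ee
Equation~\eqref{B1} becomes
\be\label{varphi}
(e^{-A}\varphi')'=2e^{-A}W_\phi^2\,(\varphi-Z).
\ee
This is of the type \eqref{tail}, so the pair $(A,\varphi)$ is regular whenever $\inf\varphi>0$. We write $\varphi_0$, $\psi_0$ and $Z_0$ for the values at $y=0$.

Solving these equations does not yet guarantee that $f$ exists. Equation~\eqref{FO} implies
\be\label{line}
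R=-\frac43T=\frac{80}9W^2-\frac{16}3W_\phi^2,\qquad R'=\frac{32}9W_\phi^2\,\Omega,\qquad \Omega\equiv5W-3W_{\phi\phi}.
\ee
The solution thus moves back and forth along a straight line in the $(R,T)$ plane, and $f_R$ and $f_T$ must take the same values at each passage. This has a strong consequence.

\emph{Let $\psi_0\neq0$. A first-order configuration solves a theory with a continuously differentiable $f(R,T)$ if and only if $A$ and $\varphi$ are even and $R$ is strictly increasing for $y>0$.}

To prove it, we use the equation for $\psi$ and Eq.~\eqref{line} to obtain
\be\label{exact}
\big(3A''\psi^5\big)'=-2W_\phi^2\psi^5\Big[2W_{\phi\phi}-\frac{10}9(8W-3W_{\phi\phi})\Big]=\psi^5R' .
\ee
If $f$ exists, then $\psi=f_T(R,-3R/4)$ is a continuous function of $R$, and it never vanishes. Integrating Eq.~\eqref{exact} over the whole line shows that $A''$ is a single-valued function of $R$. The same is then true of $A'^2=(R-8A'')/20$.

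Now $A'^2$ is injective on each half-line, so $R$ is too. Since $R(0)<0$ and $R\to20k_\pm^2$, it increases strictly with $|y|$ on each side. Assume $k_+\leq k_-$, the other case being similar. Each $y>0$ then has a partner $\sigma(y)<0$ with the same $R$, for which
\be
A'(\sigma(y))=-A'(y),\qquad A''(\sigma(y))=A''(y).
\ee
The first relation shows that $\sigma$ is smooth and that $\sigma(0)=0$. Differentiating it and using the second gives $\sigma'=-1$. Hence $A$ and $R$ are even, and so is $\varphi=f_R(R,-3R/4)$.

Conversely, under the stated conditions $\psi$ is even by Eq.~\eqref{psi}. Then $\varphi$ is a continuous function of $R$ and $\psi$ is a continuous function of $T$. We extend both continuously past their values at $y=0$ and take $f=\int\varphi\,dR+\int\psi\,dT$, with the constant fixed by Eq.~\eqref{fbar}. This completes the proof.

Asymmetry is also excluded if one starts from a separable, continuously differentiable potential $U=U_1(\psi)+U_2(\varphi)$. In that case $T=dU_1/d\psi$, so $R$ is a function of $\psi$. Writing $\psi^5R'=(\psi^5R)'-5\psi^4R\,\psi'$ in Eq.~\eqref{exact}, we see that $A''$ and $A'^2$ are functions of $\psi$. Since $\psi\to0$ at both ends, each $y>0$ again has a partner, and $A$ is even.

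The fourth model of Ref.~\cite{RLB} has $W=c+\phi-\phi^3/3$, for which $k_+\neq k_-$ when $c\neq0$. For $c\neq0$ and $\psi_0\neq0$ it is therefore not a solution of any $f(R,T)$ theory, nor of any separable scalar-tensor theory. The first three models are
\be\label{three}
W=2a\sin\phi,\qquad W=\phi-\frac{\phi^{2n+1}}{2n+1},\qquad
W=\frac{\mathrm{artanh}\big[\sqrt\lambda\,\mathrm{sn}(\phi,\lambda)\big]}{\sqrt\lambda\,(1-\lambda)} .
\ee
Their second derivatives are $-2a\sin\phi$, $-2n\phi^{2n-1}$ and $-\mathrm{sn}/\mathrm{dn}^2$. They belong to the class
\be\label{concave}
W\ \text{odd},\qquad W_{\phi\phi}\leq0\ \text{ for }y\geq0,\qquad \varphi'(0)=0,
\ee
which we call the first family.

In this family $\Omega\geq5W>0$ for $y>0$. Hence $T'<0$ for $y>0$ and $T''(0)<0$. A smooth even function of $y$ is a smooth function of $y^2$ \cite{Whitney}, and hence of $T$, and it extends smoothly past $T(0)$. The construction \eqref{f} therefore applies to the whole family.

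\subsection{Second family}\label{sec:second}

We now drop Eq.~\eqref{FO} and prescribe any regular pair $(A,\varphi)$ with $D>0$. We choose the source so that $T$ is monotonic across the whole extra dimension, which removes the obstruction found above. Let
\be\label{tau}
\tau=\big(D^2+D'^2+\varphi'^2+R'^2\big)^{1/2},
\ee
which is smooth, positive and exponentially decaying. For a large constant $\Lambda$ we set
\be\label{source}
V=\Lambda\int_0^y\tau\,ds,\qquad \phi'=\sqrt{Dw},\qquad Z=\frac1w ,
\ee
with $w(y)>0$ still to be found. Equation~\eqref{B1} holds identically. After multiplication by $\phi'$, Eq.~\eqref{B2} reads $D'/2+DZ'/(2Z)+4A'D=(5Z-2)\Lambda\tau/3$. This is linear in $w$:
\be\label{w}
w'=\gamma\,(w-w_*),\qquad \gamma=\frac1D\Big(\frac43\Lambda\tau+D'+8A'D\Big),\qquad w_*=\frac{10\Lambda\tau}{3D\gamma}.
\ee

In what follows, the symbol $O$ refers to $\Lambda\to\infty$ and is uniform in $y$. We have $D\leq\tau$ and $D'+8A'D=O(\tau)$. For large $\Lambda$ it follows that $\gamma\geq1$ and $w_*=5/2+O(1/\Lambda)$. The bounded solution of Eq.~\eqref{w} is
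\be\label{wsol}
w(y)=\int_y^\infty w_*(s)\,\gamma(s)\exp\Big(-\int_y^s\gamma\Big)\,ds .
\ee
It is an average of $w_*$ with a positive weight of unit integral. Therefore
\be\label{est}
w=\frac52+O(1/\Lambda),\qquad Dw'=D\gamma\,(w-w_*)=O(\tau),\qquad T'=\frac32(Dw)'+5\Lambda\tau=5\Lambda\tau+O(\tau).
\ee
For large $\Lambda$ both $\phi'$ and $T'$ are positive and integrable. The source is thus a kink with finite asymptotic values, and $V$ is a smooth bounded function of $\phi$. Every background quantity is a smooth function of $T$, so Eq.~\eqref{f} gives a theory with the prescribed geometry as an exact solution.

The construction works because $\psi$ stays close to $-4/5$, where $V_\phi$ drops out of Eq.~\eqref{B2}. A steep potential can then make $T$ vary quickly without changing the geometry.

We can also describe the warp functions that occur in this family. \emph{A regular $A$ belongs to a regular pair with $D>0$ if and only if the equation}
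\be\label{chi}
\chi''-A'\chi'+3A''\chi=0
\ee
\emph{has a solution with $\inf\chi>0$.}

Indeed, given such a $\chi$, let $x=\int_0^ye^A\chi^{-2}ds$ and $\varphi=(C-x^2)\chi$, with $C>\sup x^2$. The pair is regular by the observation on Eq.~\eqref{tail}, and substitution gives $D=e^{2A}\chi^{-3}>0$. Conversely, given a pair with $D>0$, put $\chi=\varphi g$. Equation~\eqref{chi} becomes $(e^{-A}\varphi^2g')'=2D\varphi e^{-A}g$. Its solution with $g(0)=1$ and $g'(0)=0$ obeys $g\geq1$, so $\chi\geq\varphi$.

If $A''\leq0$, the solution of Eq.~\eqref{chi} with $\chi(0)=1$ and $\chi'(0)=0$ obeys $\chi\geq1$. All regular concave warp functions therefore occur. They include that of the fourth model of Ref.~\cite{RLB}, and smooth hybrid profiles that are exactly linear outside an interval.

\subsection{A split and asymmetric example}\label{sec:example}

Concavity is not necessary. For $|b|<1$, consider
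\be\label{example}
A=-\frac13\ln\cosh y-\frac b3\,y-\frac14\sech^2y,\qquad \varphi=\exp\Big(\frac34\sech^2y\Big).
\ee
With $t=\tanh y$ one finds
\be
A'=\frac16\big(t-3t^3-2b\big),\qquad D=\frac\varphi2(1-t^2)\Big[1+\frac12t(t+b)-3t^2(1-t^2)\Big].
\ee
The bracket is at least $1/4-b^2/8$, so $D>0$. The brane joins two anti-de Sitter spaces with $k_\pm=(1\pm b)/3$. For $|b|<1/9$ the function $A'$ has three simple zeros, and the warp factor has two peaks. Split warp factors are known for nonminimally coupled scalars \cite{Guo}. In general relativity they require a violation of the null energy condition \cite{FGPW}.

\section{Linear perturbations}\label{sec:pert}

We use the standard decomposition into tensor, vector and scalar perturbations \cite{Giovannini,Kbrane}. Each is proportional to $e^{ip\cdot x}$, with $p^2=m^2$ possibly complex. Let $dz=e^{-A}dy$. By a \emph{mode} we mean a nonzero solution whose norm is finite after inserting the weight $e^{-2\epsilon|z|}$, for every $\epsilon>0$. This includes bound states and the continuum.

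A brane is called \emph{stable} if it has the following three properties:
\begin{enumerate}
\item It is ghost-free, that is, $\varphi>0$ and $Z>0$. These are the signs of the kinetic terms; see Eq.~\eqref{norm}.
\item Every mode has real $m^2\geq0$.
\item The graviton is the only normalizable massless mode.
\end{enumerate}

Tensor and vector perturbations change neither $R$ nor $T$ at first order. Hence they leave $\varphi$ and $\psi$ unchanged, whether or not $f$ is separable. Their equations are those of general relativity \cite{Giovannini} for the metric $\varphi^{2/3}g_{ab}$. A transverse vector $\delta g_{\mu y}=B_\mu$ obeys $m^2B_\mu=0$ and $(\varphi e^{2A}B_\mu)'=0$. It is massless, and its norm $\int\varphi|B|^2dy$ diverges. The transverse traceless perturbation obeys
\be
(\varphi e^{4A}h_{\mu\nu}')'+m^2\varphi e^{2A}h_{\mu\nu}=0 .
\ee
As is known \cite{BLM,Cui}, this equation factorizes and gives $m^2\geq0$. Its normalizable zero-mode has the profile ${\cal H}_0=\varphi^{1/2}e^{3A/2}$.

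The shape of this profile is restricted by Eq.~\eqref{B1}, which can be written as
\be\label{peak}
\Big[\varphi^{-1/3}(\ln{\cal H}_0)'\Big]'=-\varphi^{-4/3}\Big(Z\phi'^2+\frac{2\varphi'^2}{3\varphi}\Big).
\ee
This is the usual monotonicity property of domain walls \cite{FGPW}, applied to $\varphi^{2/3}g_{ab}$. For $Z>0$ the right-hand side is negative, so ${\cal H}_0'$ has at most one zero. Since ${\cal H}_0$ vanishes at both ends, \emph{the graviton zero-mode of a ghost-free brane has exactly one peak.}

At the center of a symmetric brane, Eq.~\eqref{peak} gives $(\ln{\cal H}_0)''=-Z\phi'^2/\varphi$. The central maximum thus turns into a minimum at $\psi_0=-4/3$, for any source potential. This is the exact value of the threshold $\psi_0\approx-1.3$ found numerically in Ref.~\cite{RMBL}. The split profiles of Ref.~\cite{RLB} have $\psi_0=-10$, so $Z_0=-13/2$.

We now turn to the scalar sector. In the longitudinal gauge,
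\be
ds^2=e^{2A}(1+2\Psi)\eta_{\mu\nu}dx^\mu dx^\nu-(1+2\Phi)dy^2 .
\ee
Let $\partial_n=(1-\Phi)\partial_y$, and let $K=\partial_n(A+\Psi)$ be the expansion rate of the slices of constant $y$. Define $\Theta=3\varphi\Psi+\delta\varphi$. To first order, the traceless $\mu\nu$ part and the $\mu y$ and $yy$ components of Eq.~\eqref{field} are
\begin{align}
\varphi(2\Psi+\Phi)+\delta\varphi&=0,\label{L1}\\
3\varphi(\Psi'-A'\Phi)+\delta\varphi'-A'\delta\varphi-\varphi'\Phi&=-2Z\phi'\delta\phi,\label{L2}\\
6\varphi K^2+4K\partial_n\varphi+m^2e^{-2A}\Theta&=2Z(\partial_n\phi)^2+2P .\label{L3}
\end{align}
The Ricci scalar is
\be\label{L4}
R=8\partial_nK+20K^2+2m^2e^{-2A}(3\Psi+\Phi).
\ee
In Eqs.~\eqref{L3} and \eqref{L4} the fields include their perturbations. Equation~\eqref{L1} gives
\be\label{Phi}
\Phi=-\frac{2\Theta+\delta\varphi}{3\varphi},\qquad 3\Psi+\Phi=\frac{\Theta-4\delta\varphi}{3\varphi}.
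\ee

It is convenient to measure perturbations on surfaces of constant $\phi$. We set
\be
\xi=\frac{\delta\phi}{\phi'},\qquad N=\Phi-\xi',\qquad \hat Q=\delta Q-Q'\xi
\ee
for any quantity $Q$. These variables are regular at the zeros of $A'$. They satisfy $\widehat{\partial_nQ}=\hat Q'-Q'N$. Together with Eq.~\eqref{dP}, this gives
\be
\hat T=-3\phi'^2N,\qquad \hat P=\frac R4\hat\varphi+DN,\qquad \hat K=\Psi'-A'\Phi-A''\xi .
\ee
Using Eq.~\eqref{B1}, we can then write Eqs.~\eqref{L2}--\eqref{L4} as
\begin{align}
\hat\varphi'-A'\hat\varphi&=\varphi'N-3\varphi\hat K,\label{S1}\\
m^2e^{-2A}\Theta&=-4\varphi'\hat K-2\ell,\qquad \ell\equiv DN-2A''\hat\varphi-\frac34\phi'^2\hat\psi,\label{S2}\\
\hat K'+5A'\hat K&=\frac18\hat R+A''N-m^2e^{-2A}\,\frac{\Theta-4\delta\varphi}{12\varphi}.\label{S3}
\end{align}
By Eq.~\eqref{Phi}, a second form of Eq.~\eqref{L2} is
\be\label{S4}
\Theta'+2A'\Theta=\varphi'\,\frac{\Theta-4\delta\varphi}{3\varphi}-2D\xi .
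\ee

These equations imply an energy identity. With a star for complex conjugation, define
\begin{align}
{\cal N}&=e^{2A}\Big(\frac{|\Theta|^2+2|\delta\varphi|^2}{3\varphi}+Z|\delta\phi|^2\Big),\label{norm}\\
{\cal E}&=e^{4A}\big(6\varphi|\hat K|^2+q\big),\qquad q=N^*\ell-\hat\varphi^*\Big(2A''N+\frac14\hat R\Big).\label{energy}
\end{align}
We differentiate $e^{4A}\hat\varphi^*\hat K$ using Eqs.~\eqref{S1} and \eqref{S3}, and eliminate $\varphi'\hat K$ using Eq.~\eqref{S2}. The result is
\be\label{I1}
\big(-2e^{4A}\hat\varphi^*\hat K\big)'={\cal E}+m^2e^{2A}\Big[\frac12N^*\Theta+\hat\varphi^*\,\frac{\Theta-4\delta\varphi}{6\varphi}\Big].
\ee
Equation~\eqref{S4} gives
\be\label{I2}
\Big(\frac12e^{2A}\xi^*\Theta\Big)'=e^{2A}\Big[\frac12(\Phi-N)^*\Theta+\varphi'\xi^*\,\frac{\Theta-4\delta\varphi}{6\varphi}-D|\xi|^2\Big].
\ee
We add $m^2$ times Eq.~\eqref{I2} to Eq.~\eqref{I1}, and use Eq.~\eqref{Phi} and $\hat\varphi+\varphi'\xi=\delta\varphi$. This yields
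\be\label{identity}
J'={\cal E}-m^2{\cal N},\qquad
J=-2e^{4A}\hat\varphi^*\hat K+\frac{m^2}2e^{2A}\xi^*\Theta=-e^{4A}\big(2\,\delta\varphi^*\hat K+\xi^*\ell\big),
\ee
where the last form follows from Eq.~\eqref{S2}.

The density ${\cal N}$ is the kinetic norm. Indeed, for $f_{RR}\neq0$ the field $\varphi$ is an independent variable, and the terms of the quadratic action with two four-dimensional derivatives are
\[
\frac{e^{2A}}4\Big[6\,\partial(\delta\varphi+\varphi\Phi)\cdot\partial\Psi+6\varphi(\partial\Psi)^2+2\,\partial\delta\varphi\cdot\partial\Phi+2Z(\partial\delta\phi)^2\Big]
=\frac{e^{2A}}2\Big[\frac{(\partial\Theta)^2+2(\partial\delta\varphi)^2}{3\varphi}+Z(\partial\delta\phi)^2\Big].
\]
The constraint \eqref{S4} does not remove a negative $Z$. To see this, take $\delta\varphi=0$ and a rapidly oscillating $\Theta$ supported where $Z<0$. Then $\delta\phi\simeq-\Theta'/(2Z\phi')$ dominates, and the norm is negative. A split zero-mode thus comes with a ghost.

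It remains to evaluate $q$. We assume, as in Sec.~\ref{sec:form}, that $R$, $\varphi$ and $\psi$ are smooth functions of $T$ along the background. A dot will denote $d/dT$ along it, and we write $f_{RR}=-1/\mu$. The chain rule gives $\dot\varphi=f_{RR}\dot R+f_{RT}$ and $\dot\psi=f_{RT}\dot R+f_{TT}$. The same Hessian relates $(\hat\varphi,\hat\psi)$ to $(\hat R,\hat T)$. In terms of $u=\hat\varphi-\dot\varphi\,\hat T$ we obtain
\be
\hat R=\dot R\,\hat T-\mu u,\qquad \hat\psi=\dot\psi\,\hat T-(\mu\dot\varphi+\dot R)\,u .
\ee
It follows that $q$ is the Hermitian form
\be\label{q}
q=\phi'^2\Delta\,|N|^2+\Gamma\,\mathrm{Re}(N^*u)+\frac\mu4|u|^2,
\ee
where
\be\label{Delta}
\Delta=Z+12A''\dot\varphi+\frac94\phi'^2\big(\dot\psi-\dot\varphi\dot R\big),\qquad \Gamma=\frac32\phi'^2\dot R-4A''.
\ee
Both $\Delta$ and $\Gamma$ are independent of $\mu$. In the variables $(N,\hat\varphi)$, the coefficient of $|N|^2$ in $q$ is $Dc_s^2$, with
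\be\label{cs}
c_s^2=1+\frac{9\phi'^2}{4Z}\big(\dot\psi+\dot\varphi\dot R+\mu\dot\varphi^2\big).
\ee
This is the squared speed of the source fluctuation along the extra dimension.

We can now state a sufficient condition. \emph{A brane is stable if, for all $y$,}
\be\label{criterion}
Z>0,\qquad \Delta>0,\qquad \mu\,\phi'^2\Delta>\Gamma^2,
\ee
\emph{and $c_s$ is bounded.}

Under these conditions $q$ is positive definite, so ${\cal E}\geq0$ and $c_s^2>0$. The Cauchy--Schwarz inequality for $q$ gives $|\ell|^2\leq Dc_s^2\,q$. The last form of $J$ in Eq.~\eqref{identity} then implies
\be
|J|\leq Ce^A\sqrt{{\cal E}{\cal N}},\qquad C=\max(1,\sup c_s).
\ee
For a mode, let $E_\epsilon$ and $N_\epsilon$ be the integrals over $y$ of $e^{-2\epsilon|z|}{\cal E}$ and $e^{-2\epsilon|z|}{\cal N}$. We multiply Eq.~\eqref{identity} by $\beta^2$, where $\beta=\max(e^{-\epsilon|z|}-e^{-\epsilon L},0)$ has compact support. Integration by parts gives
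\be
\Big|\int\beta^2{\cal E}\,dy-m^2\!\int\beta^2{\cal N}\,dy\Big|\leq2C\epsilon\Big(N_\epsilon\int\beta^2{\cal E}\,dy\Big)^{1/2}.
\ee
Letting $L\to\infty$ shows that $E_\epsilon$ is finite, and that $r_\epsilon=E_\epsilon/N_\epsilon\geq0$ obeys $|r_\epsilon-m^2|\leq2C\epsilon\sqrt{r_\epsilon}$. Hence $r_\epsilon\to m^2$ as $\epsilon\to0$, and $m^2$ is real and non-negative.

Suppose now that $m^2=0$ and that $\int{\cal N}dy$ is finite. Then $E_\epsilon\to0$, so ${\cal E}$ vanishes identically and $\hat K=N=\hat\varphi=0$. This means that $\Phi=\xi'$, $\delta\varphi=\varphi'\xi$ and $\Psi=A'\xi+\zeta$, with $\zeta$ constant. Equation~\eqref{L1} becomes
\be
(\varphi e^{2A}\xi)'=-2\zeta\,\varphi e^{2A}.
\ee
Unless $\xi$ and $\zeta$ both vanish, $\varphi e^{2A}\xi$ has a nonzero limit at one end at least. There $\Theta=(3\varphi A'+\varphi')\xi+3\varphi\zeta$ grows like $e^{-2A}$, and the norm diverges. No massless scalar is localized, which completes the proof.

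\subsection{Stability of the first family}

For the family \eqref{concave} we have $\dot R=-4/3$, $A''=-2W_\phi^2/3$ and $T'=-8W_\phi^2\Omega/3$. Equation~\eqref{Delta} gives $\Gamma=2W_\phi^2/3$ and
\be\label{DeltaFO}
8\Omega\Delta=8\Omega Z+15\varphi'-9Z'=15\varphi'+8(7Z-2)W-6(5Z-1)W_{\phi\phi}.
\ee
We shall prove the following statements.

\emph{A member of the first family is a stable brane of the theory \eqref{f}, with $\mu=\mu_0W_\phi^2$ and $\mu_0$ a large constant, in each of the cases}
\begin{align}
&\text{(i)}\quad \psi_0>-\tfrac{20}{21}\ \text{ and }\ \varphi_0\geq\max(1,Z_0);\nonumber\\
&\text{(ii)}\quad -\tfrac{20}{39}<\psi_0<\tfrac49\ \text{ and }\ \inf\varphi>0 .\nonumber
\end{align}
\emph{It is a stable brane of the separable theory $f=\int\varphi\,dR+\int\psi\,dT$ in the case}
\[
\text{(iii)}\quad -\tfrac49<\psi_0<\tfrac13,\quad \varphi_0<\min(1,Z_0)\ \text{ and }\ \inf\varphi>0 .
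\]

By symmetry it suffices to consider $y\geq0$. Both factors in Eq.~\eqref{psi} decrease there, so $Z$ moves monotonically from $Z_0$ to $1$. Equation~\eqref{varphi} gives
\be\label{volterra}
\varphi'(y)=2\int_0^y e^{A(y)-A(s)}\,W_\phi^2\,(\varphi-Z)\,ds .
\ee
The exponential is at most $1$, and $\int_0^yW_\phi^2\,ds=W$. Hence $\varphi'/W$ is bounded. If $\varphi>0$, we also have
\be\label{lower}
\varphi'\geq-2W\max_{[0,y]}Z .
\ee

In case (i), Eq.~\eqref{volterra} shows that $\varphi'\geq0$ and $\varphi\geq\varphi_0$. Moreover, $\inf Z>2/7$. In case (ii) we insert Eq.~\eqref{lower} into Eq.~\eqref{DeltaFO}. The coefficient of $W$ is then at least $40-30Z_0$ for $\psi_0\geq0$, and at least $26Z_0-16$ for $\psi_0\leq0$. Both are positive in the stated range. In both cases the coefficients of $W$ and of $-W_{\phi\phi}$ have positive lower bounds, so $\inf\Delta>0$.

The conditions \eqref{criterion} therefore hold for $\mu_0>4/(9\inf\Delta)$. The quantities $\phi'^2\dot\varphi=-3\varphi'/(8\Omega)$ and $\phi'^2\dot\psi=-3\psi'/(8\Omega)$ are bounded. Since $\phi'^2\mu\dot\varphi^2=\mu_0(\phi'^2\dot\varphi)^2$, the speed $c_s$ is bounded too.

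In case (iii), Eq.~\eqref{volterra} gives $\varphi''(0)<0$ and $\varphi'<0$ for $y>0$. The separable theory thus has $\mu=-R'/\varphi'>0$. By Eq.~\eqref{line}, the last condition in Eq.~\eqref{criterion} becomes $\Delta+\varphi'/(8\Omega)>0$, which also implies $\Delta>0$. This replaces $15\varphi'$ by $16\varphi'$ in Eq.~\eqref{DeltaFO}. The two lower bounds become $40-32Z_0$ and $24Z_0-16$, and are positive in the stated range. Finally, $c_s^2=1+9\phi'^2\dot\psi/(4Z)$ is bounded. This proves the three cases.

The function $\varphi$ depends affinely on $(\varphi_0,\psi_0)$, with bounded coefficients, and equals $1$ at the point $(1,0)$. Hence $\inf\varphi>0$ near this point, and cases (ii) and (iii) contain open sets of initial data.

These results apply to the three models \eqref{three} for all $a>0$, $n\geq1$ and $0\leq\lambda<1$, however compactlike the brane becomes. In particular, the data $\psi_0=\varphi_0=10$ used in Ref.~\cite{RLB} have $Z_0=17/2$ and fall under case (i).

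\subsection{Stability of the second family}

For the branes of Sec.~\ref{sec:second}, Eqs.~\eqref{tau} and \eqref{est} give
\be
\dot\varphi=\frac{\varphi'}{T'}=O(1/\Lambda),\qquad \dot R=\frac{R'}{T'}=O(1/\Lambda),\qquad \phi'^2\dot\psi=-\frac{4Dw'}{3wT'}=O(1/\Lambda).
\ee
Since $A''$ and $\phi'^2=Dw$ are bounded, it follows that
\be
Z=\frac25+O(1/\Lambda),\qquad \Delta=\frac25+O(1/\Lambda),\qquad \Gamma=O(1).
\ee
We fix $\Lambda$ large and choose in Eq.~\eqref{f}
\be\label{mu}
\mu=1+\frac{\Gamma^2}{\phi'^2\Delta}.
\ee
All the conditions \eqref{criterion} then hold. Moreover, $\mu\phi'^2=O(1)$, so $c_s^2=1+O(1/\Lambda)$. The brane is therefore stable.

Conversely, any stable brane has $Z>0$, and hence $D>0$ by Eq.~\eqref{B1}. We have obtained our main result.

\emph{A regular pair $(A,\varphi)$ belongs to a stable brane of some $f(R,T)$ theory if and only if}
\be\label{main}
3\varphi A''+\varphi''-A'\varphi'<0\qquad\text{for all }y .
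\ee
\emph{When this holds, one such theory is given by Eqs.~\eqref{fbar}, \eqref{f}, \eqref{source}, \eqref{wsol} and \eqref{mu}. A regular warp function belongs to some stable brane if and only if Eq.~\eqref{chi} has a solution with positive infimum.}

For instance, consider the asymmetric model of Ref.~\cite{RLB} with data for which $Z>0$ and $\inf\varphi>0$. It has $D=ZW_\phi^2>0$. Its warp factor and its whole tensor spectrum are therefore those of a stable $f(R,T)$ brane, with a different source field and potential. The pair \eqref{example} gives a stable asymmetric brane whose warp factor has two peaks for $0<|b|<1/9$. Its zero-mode ${\cal H}_0=(e^{-by}\sech\,y)^{1/2}$ has a single peak, as Eq.~\eqref{peak} requires.

\section{Comments and conclusions}\label{sec:conc}

We have characterized the regular geometries of stable kinklike branes in $f(R,T)$ gravity. Absence of ghosts imposes the inequality \eqref{main}. Absence of tachyons and of localized massless scalars imposes nothing further on the geometry, because the source and the coefficient of $R^2$ can always be chosen to ensure both. The proofs are analytic and assume neither separability of $f$ nor reflection symmetry.

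For the first-order formalism, we extended the tensor stability found in Ref.~\cite{RLB} to all sectors, for every superpotential in the class \eqref{concave} and explicit ranges of initial data. We also found two restrictions. With $f_T\neq0$, this formalism produces $f(R,T)$ branes only when they are symmetric. Furthermore, a ghost-free brane may have internal structure in its warp factor, but not in its graviton zero-mode.

Our results concern linear stability in the theories specified above, and other functions $f$ with the same background need not be stable. The ranges (i)--(iii) are sufficient, and we do not claim that they are optimal. The Hessian of the function \eqref{f} may be degenerate at some points; the potential $U(\varphi,\psi)$ may then fail to exist there, but our arguments do not use it.

The functions $f$ and $V$ are smooth on the range covered at finite $y$, and we do not claim that they extend smoothly to the asymptotic values of the fields. For some backgrounds this is impossible. A bounded Hessian of $f$ requires $|\varphi'|\leq C(|R'|+|T'|)$, which fails for any first-order brane whose $\varphi'$ decays more slowly than $W_\phi^2$.

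It would be interesting to extend the classification to bent branes, and to strictly compact sources, for which $\phi'$ vanishes outside an interval. The effect of a split warp factor on the localization of fermions also deserves study, since it can now be examined on $f(R,T)$ backgrounds that are stable in all sectors.

\end{document}
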